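# Weak coupling series of the finite 1D delta function Bose gas: polynomial structure, radius of convergence and large orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of $N$ bosons with delta function interaction $c$ on a ring of length $L$ is studied to all orders in $cL$. We prove the conjecture of Forrester, Frankel and Makin that the coefficients of the density matrix, occupation numbers and pair correlation function are rational polynomials in $N$. Their degrees and leading terms are found at every order. The radius of convergence is shown to be $(\pi^2/N)[1+\sigma(4N)^{-2/3}+o(N^{-2/3})]$, where $\sigma>0$ is fixed by the singularities of the planar quartic oscillator. We also determine the coefficients of the condensate number at orders $p\sim N^{2/3}$, where their signs cease to alternate.

## I. Introduction

The one dimensional delta function Bose gas was solved by Lieb and Liniger [1]. Its correlation functions remain hard to extract, since the Bethe wavefunction has $N!$ terms and its quasimomenta obey transcendental equations. At weak coupling the quasimomenta are, to leading order, proportional to the zeros of a Hermite polynomial [2].

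Forrester, Frankel and Makin [3] expanded the ground state in $cL$ for $N=2,3,4$ and found that all irrational numbers cancel. They fitted polynomials in $N$ to the condensate fraction through $(cL)^4$ and to the pair correlation function through $(cL)^3$, and conjectured that this structure is general. They also suggested that the radius of convergence in $cL$ shrinks like $1/N$. To our knowledge neither statement has been proved.

In this paper we prove both and go further. Theorem 1 gives the polynomial structure at all orders, with explicit leading terms. Theorem 2 gives the first two terms of the radius of convergence. Theorem 3 shows that the leading power of $N$ describes the coefficient of order $p$ for $p\ll N^{2/3}$, and gives the function which replaces it when $p\sim N^{2/3}$.

Later work on weak coupling has mostly concerned the thermodynamic limit [4], where the series is in $\sqrt{cL/N}$, or real coupling in the mean field limit, where Bogoliubov theory has been justified [5,6]. The attractive gas has a transition at $NcL=-\pi^2$ [7,8]. Its width $N^{-2/3}$ was found in [7], and a planar quartic oscillator was obtained there by physical arguments in [9]. We use that reduction as a tool, and must establish it for complex coupling. Branch points in $c$ were studied for $N=2$ in [10], and their approach to a critical point was studied for the Lipkin model in [11]. Those of the quartic oscillator go back to Bender and Wu [12].

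Section II treats fixed $N$ by the Bethe ansatz. Sections III, IV and V prove the three theorems, and Section VI contains some remarks. The operator estimates are in Appendices A and B, and the oscillator is treated in Appendix C.

## II. The wavefunction for small $cL$

The Hamiltonian is

$$H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),$$

with periodic boundary conditions. With $\psi$ its normalised positive ground state and $\xi=x/L\in[0,1]$, the density matrix and pair correlation function are

$$\rho_N(x,0)=N\int\psi(x,\mathbf y)\psi(0,\mathbf y)\,d\mathbf y,\qquad g_N(x,0)=L(N-1)\int\psi(x,0,\mathbf y)^2\,d\mathbf y .$$

The occupation numbers and structure factors are

$$c_n=\int_0^L\rho_N\cos(2\pi n\xi)\,dx,\qquad \mathcal S_n=1+\int_0^Lg_N\cos(2\pi n\xi)\,dx .$$

**Lemma 1.** *For fixed $N$, the coefficient of $(cL)^p$ in $L\rho_N$ or $Lg_N$ is a rational polynomial in $\xi$ of degree at most $2p$.*

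*Proof.* Set $L=1$. The ground state Bethe equations have a unique ordered real solution for $c>0$ [13], and can be written $k_j=\sum_{l\ne j}2\arctan(c/(k_j-k_l))$. With $k_j=\sqrt c\,u_j$ they become

$$u_j=\sum_{l\neq j}\sum_{r\ge0}\frac{2(-c)^r}{(2r+1)(u_j-u_l)^{2r+1}}. \tag{2.1}$$

At $c=0$ the solution consists of the zeros of the rational Hermite polynomial $He_N$, and the Jacobian is positive definite. Hence $u_j(c)$ is analytic at $0$, with coefficients in the splitting field of $He_N$.

By uniqueness of the formal solution, both the Galois group and the map $u\mapsto-u$ permute the series $u_j(c)$. So a rational symmetric polynomial in $\kappa_j=ik_j$, homogeneous of degree $d$, vanishes for odd $d$ and lies in $c^{d/2}\mathbb Q[[c]]$ for even $d$.

On the whole cube $[0,1]^N$ we have [13]

$$\psi\propto\frac{1}{\prod_{j<l}(\kappa_l-\kappa_j)}\sum_{\pi\in S_N}\operatorname{sgn}\pi\prod_{j<l}\big[\kappa_{\pi l}-\kappa_{\pi j}+c\operatorname{sgn}(x_l-x_j)\big]\,e^{\sum_j\kappa_{\pi j}x_j}. \tag{2.2}$$

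This equals $N!$ at $c=0$. Expand it, and consider a term with $m$ sign functions and a monomial of degree $d$ in the $x_j$. The sum over $\pi$ is antisymmetric in $\kappa$. The coefficient of the term is therefore $c^m$ times a rational symmetric polynomial of degree $d-m$, and lies in $\mathbb Q[[c]]$ with order at least $(m+d)/2$.

Let $\mathcal A_w$ be the rational span of products of at most $w$ factors, each a coordinate $x_j$ or a step function $\Theta(x_j-x_l)$. We have shown that the coefficient of $c^p$ in (2.2) lies in $\mathcal A_{2p}$. The same then holds for a product of two wavefunctions.

Integration over one variable preserves $\mathcal A_w$. Indeed $\Theta(y-x)=1-\Theta(x-y)$ almost everywhere, and for $r\ge1$

$$\int_0^1y^a\prod_{i=1}^r\Theta(x_i-y)\,dy=\frac1{a+1}\sum_{i=1}^rx_i^{a+1}\prod_{j\ne i}\Theta(x_j-x_i),$$

where both sides have $a+r$ factors. Integrate out all variables but $x>x'$, let $x'\to0$, and divide by the normalisation, which is a rational series. ∎

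## III. Density matrix and correlation function for general $N$

### A. The mean field limit

Put $z=NcL/\pi^2$ and $\theta=2\pi\xi$. Then $(L/2\pi)^2H=H_N(z)+z(N-1)/4$, where

$$H_N(z)=T+zV_N,\qquad T=-\sum_j\partial_{\theta_j}^2,\qquad V_N=\tfrac14U_N(0),$$

$$U_N(\theta)=\frac1N\sum_{i\ne j}\big[2\pi\delta(\theta_i-\theta_j-\theta)-1\big].$$

Note that $Lg_N=N-1+\langle U_N(\theta)\rangle$. Eigenvalues will always refer to zero total momentum, and "simple" means algebraically simple.

The family $H_N(z)$ is holomorphic with compact resolvent [14]. Wherever the ground state energy $E_N(z)$ continues as a simple eigenvalue, our observables continue as

$$\langle O\rangle=\langle\tilde\psi,O\psi\rangle/\langle\tilde\psi,\psi\rangle,$$

with $\tilde\psi$ the corresponding eigenvector of the adjoint. In particular $E_N'=\langle V_N\rangle$. Write

$$w_n=\sqrt{1+z/n^2},\qquad E_\infty(z)=\sum_{n\ge1}\big(n^2w_n-n^2-z/2\big).$$

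**Proposition 2.** *On any compact subset of $\mathbb C\setminus(-\infty,-1]$, and for large $N$, exactly one eigenvalue of $H_N(z)$ lies near $E_\infty(z)$. It is simple, and is the lowest one for real $z$. Uniformly on the subset, for $n\neq0$,*

$$c_n\to\tfrac14(w_n+w_n^{-1}-2),\qquad\mathcal S_n\to w_n^{-1}, \tag{3.1}$$

*and $N-c_0$ tends to the sum over $n\ne0$ of the first limit.*

The limits are Bogoliubov's. The proof for complex $z$ is in Appendix B.

### B. General $N$

Let $B_{2p}(\xi)$ be the Bernoulli polynomials and $B_{2p}=B_{2p}(0)$.

**Theorem 1.** *There are polynomials $P_p,Q_p\in\mathbb Q[N,\xi]$ such that, for every $N\ge2$,*

$$\frac{L\rho_N}{N}=1+(N-1)\sum_{p\ge2}P_p(N,\xi)(cL)^p,\qquad \frac{Lg_N}{N-1}=1+\sum_{p\ge1}Q_p(N,\xi)(cL)^p .$$

*Both have degree $2p$ in $\xi$. Their degrees in $N$ are $p-2$ and $p-1$, with leading terms*

$$P_p=-\frac{p-1}{2(2p-1)}\,\frac{B_{2p}(\xi)-B_{2p}}{(p!)^2}\,N^{p-2}+\cdots,\qquad Q_p=-\frac{B_{2p}(\xi)}{(p!)^2}\,N^{p-1}+\cdots. \tag{3.2}$$

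*In particular $c_0/N=1+(N-1)\sum_{p\ge2}r_p(N)(cL)^p$, where $r_p$ is a rational polynomial of degree $p-2$ with leading coefficient*

$$\ell_p=\frac{(p-1)B_{2p}}{2(2p-1)(p!)^2}. \tag{3.3}$$

*Proof.* Fix $n\neq0$. Let $O$ be either $a_n^*a_n$ or $\sum_{i\ne j}\cos n(\theta_i-\theta_j)$, whose expectations are $c_n$ and $N(\mathcal S_n-1)$. We first show that the coefficient of $(cL)^p$ in $\langle O\rangle$ is a polynomial in $N$.

Retain only modes $|m|\le\Lambda$. Represent $N$-particle states by homogeneous polynomials, with $a_m^*=t_m$ and $a_m=\partial/\partial t_m$, and then set $t_0=1$. In a normally ordered operator, $a_0^*$ becomes $1$ and $a_0^j$ becomes $(N-\mathcal N)\cdots(N-\mathcal N-j+1)$, where $\mathcal N$ is the degree.

The interaction and $O$ now act on one fixed polynomial ring and depend polynomially on $N$, with degree at most two. For each integer $N\geq0$ they preserve the subspace of degree at most $N$. The operator $T$ is diagonal, and its kernel is the constants.

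Add $\eta O$ to the Hamiltonian and apply the Rayleigh–Schrödinger recursion to the vector $1$. The coefficient of $\eta(cL)^p$ in the eigenvalue is then a polynomial in $N$ of degree at most $2p+2$. By the Hellmann–Feynman theorem it gives the coefficient of $(cL)^p$ in $\langle O\rangle$.

For fixed $N$ the perturbations are form bounded by $T+1$. Each coefficient is thus a finite sum of matrix elements of products of bounded operators, and converges as $\Lambda\to\infty$. A pointwise limit of polynomials of bounded degree is a polynomial. Ours vanishes at $N=0$ and $N=1$, and so is divisible by $N(N-1)$.

Now define $P_p(N,\cdot)$ and $Q_p(N,\cdot)$ for each $N\ge2$ by the displayed series. We have shown that their nonzero Fourier modes $\hat P_p(N,n)$ and $\hat Q_p(N,n)$ are polynomials in $N$. The uniform convergence in (3.1) implies convergence of the Taylor coefficients in $z$. Since $\binom{1/2}{p}=-\binom{-1/2}{p}/(2p-1)$, this gives

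$$\frac{\hat P_p(N,n)}{N^{p-2}}\to\frac{p-1}{2(2p-1)}\binom{-1/2}{p}\frac1{(\pi n)^{2p}},\qquad\frac{\hat Q_p(N,n)}{N^{p-1}}\to\binom{-1/2}{p}\frac1{(\pi n)^{2p}}. \tag{3.4}$$

These limits fix the degrees, and show that $\rho_N$ has no term with $p=1$.

The $(p-1)$th difference of $P_p$ in $N$ is therefore constant in $\xi$. It vanishes because $P_p(N,0)=0$. Likewise the $p$th difference of $Q_p$ vanishes, because $\int_0^1Q_p\,d\xi=0$. Lagrange interpolation and Lemma 1 now give $P_p,Q_p\in\mathbb Q[N,\xi]$, of degree at most $2p$ in $\xi$. Finally, (3.2) follows from (3.4) and

$$\binom{-1/2}{p}\sum_{n\ne0}\frac{e^{2\pi in\xi}}{(\pi n)^{2p}}=-\frac{B_{2p}(\xi)}{(p!)^2}.$$

Integrating $P_p$ over $\xi$ gives (3.3). ∎

### C. Comparison with $N=2,3,4$

By Theorem 1, the cases $N=2,3,4$ determine $P_p$ for $p\le4$ and $Q_p$ for $p\le3$. This justifies the fits made in [3].

Formula (3.3) gives $\ell_2=-1/720$, $\ell_3=1/7560$ and $\ell_4=-1/80640$, in agreement with those fits. The next value is $\ell_5=1/855360$. With $f=B_2(\xi)$, the leading coefficient of $Q_3$ is $-f^3/36+f^2/36-f/144-1/6804$, again as in [3].

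## IV. Radius of convergence

### A. The critical coupling

The limits (3.1) are singular at $z=-1$. To describe this point, introduce

$$h(s,\lambda)=-\Delta_y+s|y|^2+\lambda|y|^4$$

on the radial functions in $L^2(\mathbb R^2)$. Let $\mu(s)$ be the lowest eigenvalue of $h(s)=h(s,1)$ for real $s$, and define

$$\sigma=\sup\{a:\ \mu\text{ continues holomorphically to }\operatorname{Re}s>-a\}. \tag{4.1}$$

**Theorem 2.** *We have $0<\sigma<\infty$. Consider the Taylor series in $cL$ of any one of the following:*

- *the ground state energy, $c_0$, $c_{\pm1}$ or $\mathcal S_{\pm1}$;*
- *$\rho_N(x,0)$ at fixed $\xi\in(0,1)$;*
- *$g_N(x,0)$ at fixed $\xi\ne\frac14,\frac34$.*

*As $N\to\infty$ its radius of convergence is*

$$D_N=\frac{\pi^2}{N}\left[1+\frac{\sigma}{(4N)^{2/3}}+o(N^{-2/3})\right]. \tag{4.2}$$

*The right hand side is a lower bound for all $c_n$, $\mathcal S_n$, $\rho_N$ and $g_N$, uniformly in $n$ and $x$.*

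The proof rests on two propositions, established in Appendices B and C. Put $E_*=E_\infty(-1)$.

**Proposition 3.** *Let $N\to\infty$ and $\epsilon\to0$ with $(1+z)/\epsilon^2\to s$ and $1/(4N\epsilon^3)\to\lambda<\infty$. Suppose that $\lambda>0$ or $s\notin(-\infty,0]$. Then $2(H_N(z)-E_*)/\epsilon$ tends to $h(s,\lambda)$ in the norm resolvent sense.*

*Along an eigenvalue $E_N(z)$ which approaches a simple eigenvalue of the limit, $E_N'=O(1/\epsilon)$ and*

$$f=f|_{c=0}+\kappa_fE_N'(z)+O(1). \tag{4.3}$$

*Here $\kappa_f=-1,\ \frac12,\ 2,\ \cos\theta-1,\ 4\cos\theta$ for $f=c_0,\ c_{\pm1},\ \mathcal S_{\pm1},\ L\rho_N,\ Lg_N$ respectively.*

**Proposition 4.**

(a) *$0<\sigma<\infty$, and $\mu(s)$ is a simple eigenvalue throughout $\operatorname{Re}s>-\sigma$. It also continues to $|\arg s|\le3\pi/4$ for large $|s|$, where $\mu(s)\sim2\sqrt s$.*

(b) *For any $\sigma'>\sigma$ there are two paths in $\operatorname{Re}s>-\sigma'$, from $0$ to a common endpoint, along which $\mu$ continues as a simple eigenvalue and yields different final values of $\mu'$.*

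### B. Lower bound

Write $s=(4N)^{2/3}(1+z)$ and fix $0<\sigma'<\sigma$. We construct $E_N(z)$ in three overlapping regions.

(i) There are $s_0>2\sigma$ and $d>0$ with the following property for large $N$. In the region

$$|s|>s_0,\qquad|1+z|<2d,\qquad|\arg(1+z)|<3\pi/4,$$

exactly one eigenvalue lies within $\frac12|1+z|^{1/2}$ of $E_*+\sqrt{1+z}$. It is simple, is the lowest one for real $z$, and gives $|c_0-N|\le C|1+z|^{-1/2}$.

Otherwise there would be a sequence of counterexamples with $|s|\to\infty$ and $z\to-1$. This contradicts Proposition 3 with $\epsilon=|1+z|^{1/2}$ and $\lambda=0$, because $h(s,0)$ has the simple spectrum $(4k+2)\sqrt s$, $k\geq0$.

(ii) In the region $|s|<2s_0$, $\operatorname{Re}s>-\sigma'$, take $\epsilon=(4N)^{-1/3}$. Propositions 3 and 4(a) give a simple eigenvalue $E_*+\frac\epsilon2(\mu(s)+o(1))$. The same bound on $c_0$ holds.

(iii) In the region $|1+z|>d$, $|\arg(1+z)|<3\pi/4$, $|z|<3$, use Proposition 2.

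Each eigenvalue is holomorphic in its region. The overlaps are connected and contain real intervals on which both eigenvalues are the lowest one. They therefore define a single simple eigenvalue on

$$\{|z|<3\}\cap\big(\{\operatorname{Re}s>-\sigma'\}\cup\{|s|>s_0,\ |\arg s|<3\pi/4\}\big). \tag{4.4}$$

All our observables are holomorphic on this set. It contains the disc $|z|<1+\sigma'(4N)^{-2/3}$, which proves the lower bound.

### C. Upper bound

Fix $\sigma'>\sigma$, put $\epsilon=(4N)^{-1/3}$, and take the two paths of Proposition 4(b). Since

$$|z|=1-\epsilon^2\operatorname{Re}s+O(\epsilon^4)$$

along them, both lie in the disc $|z|<1+\sigma'\epsilon^2$ for large $N$.

By Proposition 3, $E_N$ continues along each path as a simple eigenvalue. By Cauchy's formula, $\epsilon E_N'\to\mu'/2$. Thus for large $N$ the two continuations of $E_N'$ differ at the endpoint by an amount of order $1/\epsilon$. By (4.3) so do those of $f$, whenever $\kappa_f\ne0$.

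None of these functions can then be holomorphic in the disc. This completes the proof of Theorem 2. ∎

## V. The occupation number $c_0$ at large order

Let $\Gamma$ run from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$ within the domain of Proposition 4(a), and set

$$\Phi(\tau)=\frac{\sqrt{\pi\tau}}{2\pi i}\int_\Gamma e^{\tau s}\mu'(s)\,ds\quad(\tau>0),\qquad\Phi(0)=1 .$$

Since $\mu'(s)\sim s^{-1/2}$, the function $\Phi$ is continuous at $0$.

**Theorem 3.** *If $N,p\to\infty$ with $p/(4N)^{2/3}\to\tau\in[0,\infty)$, then*

$$\frac{r_p(N)}{\ell_pN^{p-2}}\to\Phi(\tau). \tag{5.1}$$

*For large $N$, the first $p$ at which $(-1)^{p-1}r_p(N)\le0$ lies between two positive constant multiples of $N^{2/3}$.*

*Proof.* We use a Hankel contour, as in singularity analysis [15]. Put $u=p(1+z)$. Deform the Cauchy integral for the coefficient of $z^p$ in $N-c_0$ into

- the segment $\operatorname{Re}u=1$, $|\operatorname{Im}u|\le A$;
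- the rays $u=1\pm iA+re^{\pm2\pi i/3}$, $r\geq0$;
- a closing arc of $|z|=2$.

For a large fixed $A$ this contour and its interior lie in (4.4). On it $|N-c_0|\le C|1+z|^{-1/2}$. The arc contributes $O(2^{-p})$, and on the rays $|z|^{-p}\le Ce^{-br}$ with $b>0$.

At fixed $u$ we have $(-z)^{-p-1}\to e^u$. Proposition 3, with $\epsilon=p^{-1/2}$ and $\lambda=\tau^{3/2}$, gives

$$p^{-1/2}(N-c_0)\to\tfrac12\tau^{-1/2}\mu'(u/\tau),$$

where the limit is read as $\frac12u^{-1/2}$ if $\tau=0$. By dominated convergence, the coefficient of $z^p$ is

$$\frac{(-1)^p}{2\sqrt{\pi p}}\,[\Phi(\tau)+o(1)].$$

Since $-\pi^{2p}\ell_p\sim(-1)^p/(2\sqrt{\pi p})$, this is (5.1).

The case $\tau=0$, together with Theorem 1 for bounded $p$, shows that the signs alternate up to order $bN^{2/3}$ for some $b>0$.

For the converse, Fubini's theorem gives

$$\mu'(s)=\int_0^\infty e^{-s\tau}\Phi(\tau)(\pi\tau)^{-1/2}\,d\tau$$

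for large $s$. By Landau's theorem [16], the Laplace transform of a nonnegative function is singular at its abscissa of convergence, if that is finite. But $\mu$ is analytic along the whole real axis. So $\Phi\ge0$ would make $\mu$ entire, contrary to $\sigma<\infty$. Hence $\Phi(\tau)<0$ for some $\tau$, and (5.1) gives the upper bound. ∎

## VI. Concluding remarks

In the thermodynamic variable $c/\rho_0=cL/N$, the radius (4.2) is asymptotic to $\pi^2/N^2$. This confirms the order suggested in [3] and supplies the constant. The series for the repulsive gas is limited by complex singularities next to the soliton transition of the attractive gas. Because $\sigma>0$, for large $N$ it still converges at the transition itself.

We have characterised $\sigma$ but have not evaluated it. For the modes $|n|\ge2$ we have proved only the lower bound in (4.2). The strong coupling questions of [3] are not addressed here.

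## Appendix A. Lower bounds on the Hamiltonian

Below $b$ and $C$ denote positive constants independent of $N$, and integrals over $\theta$ have total mass one. For $A\geq0$ we write $\|u\|_A^2=\langle u,Au\rangle$. The notation $O=\mathcal O(A)$ means $|\langle v,Ou\rangle|\le C\|v\|_A\|u\|_A$.

### 1. Excitations

Following [6], identify the $N$-particle space with the part $\mathcal N\le N$ of the Fock space of the modes $n\neq0$. With $\phi=\sum_{n\ne0}a_ne^{in\theta}$,

$$
\begin{aligned}
V_N={}&\frac{\mathcal N}2-\frac{3\mathcal N^2-\mathcal N}{4N}+\frac1{4N}\int\phi^{*2}\phi^2\\
&+\left[\int\phi^{*2}\,\frac{\sqrt{(N-\mathcal N)(N-\mathcal N-1)}}{4N}+\int\phi^{*2}\phi\,\frac{\sqrt{N-\mathcal N}}{2N}+\text{h.c.}\right].
\end{aligned}\tag{A1}
$$

Its quadratic limit is $V_\infty=\frac12\mathcal N+\frac14\int(\phi^2+\phi^{*2})$.

Cauchy–Schwarz gives $\sum_n\|a_nu\|\le C\|u\|_T$. Hence

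$$\int\|\phi^2u\|^2\le C\|u\|^2_{T\mathcal N},\qquad\Big|\Big\langle v,\int e^{im\theta}\phi^2\,u\Big\rangle\Big|\le C\|v\|_{\mathcal N+1}\|u\|_T .$$

Together with $\int\|\phi u\|^2=\|u\|_{\mathcal N}^2$, these imply

$$\int e^{im\theta}\phi^{*j}\phi^k=\mathcal O\big((\mathcal N+1)^{(j+k-2)/2}(T+1)\big),\qquad j,k\le2\le j+k. \tag{A2}$$

The same holds for any subset of the modes. All these terms change $\mathcal N$ by at most two, so powers of $\mathcal N+1$ may be moved between $u$ and $v$. With $\nu=\sqrt{(\mathcal N+1)/N}$, we obtain

$$V_N-V_\infty=\mathcal O(\nu(T+1)). \tag{A3}$$

Represent each pair of modes on $L^2(\mathbb C)$ by $a_n=\zeta_n/2+\partial_{\bar\zeta_n}$ and $a_{-n}=\bar\zeta_n/2+\partial_{\zeta_n}$. Then

$$H_\infty(z):=T+zV_\infty=\sum_{n\ge1}\Big[\tfrac12\big(-n^2\Delta_n+(n^2+z)|\zeta_n|^2\big)-n^2-\tfrac z2\Big]. \tag{A4}$$

For real $t\ge-1$ this is bounded below by $E_\infty(t)$. By convexity, $H_\infty(t)\ge bT-C$ for $t>-1$.

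### 2. Slow and fast modes

Call the modes $\pm1$ slow and the others fast (subscript $f$). Write $\zeta=\zeta_1$, $\Delta=\Delta_1$, and

$$M=\tfrac12(-\Delta+|\zeta|^2)-1$$

for the number of slow particles.

Let $G$ be the fast part of $H_\infty(-1)$ minus its lowest eigenvalue. Let $\Omega$ be its Gaussian ground state and $\Pi$ the projection onto $\Omega$. Then $H_\infty(-1)-E_*=-\frac12\Delta+G$. The operator $G$ has a gap, and $G+1$ is comparable to $T_f+1$, because the fast part of (A4) is bounded below for $z\geq-4$. Put

$$Y=T_f+1+M^2/N,\qquad Z=-\Delta+G+M^2/N .$$

We claim that

$$V_N-V_\infty=\frac3{4\sqrt N}\operatorname{Re}(\bar\zeta^2\zeta_2)-\frac7{32N}|\zeta|^4+J, \tag{A5}$$

where the remainder satisfies

$$|\langle u,Ju\rangle|\le\tfrac14\|\nabla u\|^2+C\|u\|^2_{\nu Y}. \tag{A6}$$

To see this, split $\phi$ into slow and fast parts in (A1). The two square root factors are $\frac14(1-\mathcal N/N+O(1/N))$ and $(1+O(\nu^2))/(2\sqrt N)$. Momentum conservation excludes a cubic term with three slow operators.

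In the cubic terms with two slow operators, and in the quartic terms with four, replace the slow field by $\varphi=\operatorname{Re}(\zeta e^{i\theta})$. The former give $\frac3{2\sqrt N}\int\varphi^2(\phi_f+\phi_f^*)$, which is the first term of (A5). The latter give $(-\frac3{16}-\frac18+\frac3{32})|\zeta|^4/N$, which is the second.

Each term omitted in this replacement contains a derivative. Commuting it to the left bounds the term by $C\|\nabla u\|\,\|u\|_{\nu^2Y}$, up to commutators that are $\mathcal O(\nu Y)$.

For the remaining terms, bound each slow operator by $C(M+1)^{1/2}$. Then:

- terms with at least two fast operators are $\mathcal O(\nu(T_f+1))$ by (A2);
- quartic terms with one fast operator are bounded by $N^{-1}(M+1)^{3/2}(\mathcal N_f+1)^{1/2}$, and so are $\mathcal O(\nu Y)$;
- the errors in the square roots, and the term $\mathcal N/4N$, are $\mathcal O(\nu^2Y)$.

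This proves (A6).

Translating two of the four fields by $\theta$ only inserts phases, so the same classification applies to $U_N(\theta)$. Every term other than the slow quadratic one is $\mathcal O(Y)$, and $Y\le C(Z+1)$. Thus

$$U_N(\theta)=2\cos\theta\,|\zeta|^2+\mathcal O(Z+1),\qquad V_N=\tfrac12|\zeta|^2+\mathcal O(Z+1). \tag{A7}$$

### 3. The bounds

**Lemma 5.** *For fixed $t>-1$ and large $N$,*

$$H_N(t)\ge bT-C,\qquad H_N(-1)-E_*\ge bZ-CN^{-1/3}. \tag{A8}$$

*Proof. States with $\mathcal N\le\eta N$.* For small $\eta$ the first bound follows from (A3).

For the second, recall that the $\zeta_2$ part of $G$ is $-2\Delta_2+\frac32|\zeta_2|^2-2\sqrt3$. Completing the square gives

$$\tfrac12G-\frac3{4\sqrt N}\operatorname{Re}(\bar\zeta^2\zeta_2)\ge-\frac3{16N}|\zeta|^4 .$$

By (A5) and (A6), therefore,

$$H_N(-1)-E_*\ge-\tfrac14\Delta+\tfrac12G+\frac{|\zeta|^4}{32N}-C\nu Y\ge bZ-C\nu Y .$$

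The last step uses

$$2\|Mu\|^2\le\langle Mu,(|\zeta|^2-\Delta)u\rangle\le\|Mu\|\big(\||\zeta|^2u\|+C\sqrt N\|\nabla u\|\big).$$

Apply the inequality $A\le2\Pi A\Pi+2\Pi^\perp A\Pi^\perp$ to $A=\min(\nu,\sqrt{2\eta})(T_f+1)$. On $\mathcal N\le\eta N$ this gives

$$\nu Y\le C\sqrt\eta\,Z+C\sqrt{(M+1)/N}\le C'\sqrt\eta\,Z+C_\eta N^{-1/3},$$

by Young's inequality. Taking $\eta$ small proves the second bound on these states.

*States with $\mathcal N\ge\eta N/2$.* We claim that $H_N(t)\ge b(T+N)$ on these states, for fixed $t\ge-1$. The delta function is infinitesimally form bounded, so $H_N(t)\ge T/2-CN$. It therefore suffices to exclude a sequence of such states with energy at most $o(N)$.

Such a sequence has bounded kinetic energy per particle. Along a subsequence its reduced density matrices converge in trace norm. By the quantum de Finetti theorem [17], the limits are $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,dm(u)$ for a probability measure $m$ on normalised functions. Fatou's lemma gives $\int\mathcal E_t\,dm\le0$, where

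$$\mathcal E_t(u)=\int|u'|^2+\frac t4\int(|u|^2-1)^2 .$$

Define $\chi$ by $\chi'=|u|^2-1$ and $\int\chi=0$. Since $\int\chi^2\chi'=0$,

$$\mathcal E_t(u)\ge\mathcal E_{-1}(u)=\int\big|u'+\tfrac12\chi u\big|^2+\tfrac14\int(\chi'^2-\chi^2)\ge0 .$$

Equality requires $\chi''=-\chi(1+\chi')$ and $\chi''=-\chi$. Then $\chi=0$ and $u$ is constant. So $m$ is carried by the constants and $\langle\mathcal N\rangle/N\to0$, a contradiction.

*Combining the two.* Choose a smooth partition $\chi_1^2+\chi_2^2=1$ in the variable $\mathcal N/N$, subordinate to the two ranges. The forms $H_N(t)-bT$ and $H_N(-1)-bZ$ are $\mathcal O(T+1)$ and change $\mathcal N$ by at most two. The localisation error is therefore $\mathcal O(N^{-2}(T+1))$. It is absorbed by using $T\le2H_N(t)+CN$. ∎

## Appendix B. Limits of the resolvent

### 1. Proof of Proposition 2

Extend $V_N$ by zero to $\mathcal N>N$, which only adds eigenvalues larger than $N$. With $\alpha=\frac12\arg(1+z)$,

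$$\operatorname{Re}\big(e^{-i\alpha}H_N(z)\big)=\cos\alpha\;H_N(|1+z|-1).$$

Put $K=(T+1)^{-1/2}$ and $\omega=-Ce^{i\alpha}$ with $C$ large. By (A8), the operators $K(H_N(z)-\omega)K$ have uniformly bounded inverses. By (A3) they are uniformly bounded and converge strongly to $K(H_\infty(z)-\omega)K$. Their inverses therefore converge strongly.

Since $K$ is compact, $K^{-1}(H_N(z)-\omega)^{-1}$ converges in norm. The same holds for the adjoints, and when $z$ is replaced by a sequence tending to $z$.

Consider the vectors obtained by multiplying the Gaussian $\prod_ne^{-w_n|\zeta_n|^2/2}$ by polynomials in finitely many variables. They are dense, because $\operatorname{Re}w_n>0$ and $w_n=1+O(n^{-2})$. They are spanned by eigenvectors of (A4), with eigenvalues $E_\infty+\sum_nm_nn^2w_n$ for integers $m_n\geq0$. Only the Gaussian itself has eigenvalue $E_\infty$. A Riesz projection annihilates eigenvectors with other eigenvalues, so $E_\infty$ is simple.

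It follows that exactly one simple eigenvalue of $H_N$ tends to $E_\infty$. Its right and left eigenvectors converge in the norm $\|\cdot\|_{T+1}$. For real $z$ it is the lowest eigenvalue, by norm resolvent convergence.

As in (A3), the form representing $\mathcal S_n$ tends to $|\zeta_n|^2$. In the Gaussian state $\langle|\zeta_n|^2\rangle=1/w_n$ and $\langle-\Delta_n\rangle=w_n$. This gives (3.1) and the limit of $N-c_0=\langle\mathcal N\rangle$. ∎

### 2. Proof of Proposition 3

Rescale $\zeta=\epsilon^{-1/2}y$ unitarily, and put

$$h_N=2(H_N(z)-E_*)/\epsilon,\qquad\lambda_N=1/(4N\epsilon^3).$$

Resolvents are extended by zero to $\mathcal N>N$. The limit operator acts on vectors $v\otimes\Omega$, where zero momentum means that $v$ is radial.

*Compactness.* By (A7),

$$h_N=\frac2\epsilon\big(H_N(-1)-E_*\big)+\frac{1+z}{\epsilon^2}|y|^2+\mathcal O(\epsilon(Z+1)).$$

Take $\alpha=\frac12\arg s$ if $\lambda=0$, and $\alpha=0$ otherwise. In the second case, $|y|^2\le2\epsilon(M+1)$ is controlled with an arbitrarily small constant by $Z/\epsilon\ge4\lambda_N(\epsilon M)^2$. In both cases (A8) gives, for $\omega=-Ce^{i\alpha}$,

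$$\operatorname{Re}\big(e^{-i\alpha}(h_N-\omega)\big)\ge b\,\big(Z/\epsilon+|y|^2+1\big). \tag{B1}$$

Let $f_N\rightharpoonup f$ weakly, and put $u_N=(h_N-\omega)^{-1}f_N$. By (B1), $\|u_N\|_G\to0$, while $\nabla_yu_N$ and $|y|u_N$ are bounded. So is $|y|^2u_N$ if $\lambda>0$. A subsequence therefore converges in $\|\cdot\|_{T_f+1}$ to $u\otimes\Omega$, with $u$ in the form domain of $h(s,\lambda)$.

*Identification of the limit.* The first term of (A5) equals $\epsilon^{1/2}X$, where $X=\frac32\sqrt{\lambda_N}\operatorname{Re}(\bar y^2\zeta_2)$. For radial $v\in C_c^\infty$ take

$$v_N=\Big(1+\frac{\epsilon^{1/2}X}{2\sqrt3}\Big)\,v\otimes\Omega .$$

For every $m$ we have $\|(\mathcal N+1)^mv_N\|_{T_f+1}=O(\epsilon^{-m})=O(N^{m/3})$. Truncating $v_N$ to $\mathcal N\le N$ thus causes errors smaller than any power of $N$.

Estimate the action of (A1) on $v_N$ in the norm $\|(T_f+1)^{-1/2}\cdot\|$. Each slow operator costs $\epsilon^{-1/2}$. Fast monomials cost $O(1)$ by (A2), and $N^{-1/2}=O(\epsilon^{3/2})$. A term with prefactor $N^{-k/2}$ and $j$ slow operators is therefore $O(\epsilon^{(3k-j)/2})$. Replacing a factor $\zeta$ by a derivative gains a further factor $\epsilon$.

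In $V_N-V_\infty$, only the two terms displayed in (A5) and the cubic terms with one slow operator can fail to be $o(\epsilon)$. The last of these, divided by $\epsilon$, converge to a vector whose fast part has momentum $\pm1$. That vector is orthogonal to $\Omega$.

The vectors $\zeta_2\Omega$ and $\bar\zeta_2\Omega$ are eigenvectors of $G$ with eigenvalue $2\sqrt3$. Hence

$$(G-\epsilon^{1/2}X)v_N=-\frac{\epsilon X^2}{2\sqrt3}\,v\otimes\Omega .$$

Also $\langle\Omega,|\zeta_2|^2\Omega\rangle=2/\sqrt3$, so $\langle\Omega,X^2\Omega\rangle=\frac{3\sqrt3}4\lambda_N|y|^4$. It follows that $h_N^*v_N$ converges in the above norm to a vector whose $\Omega$ component is

$$\Big(-\Delta_y+\bar s|y|^2+\big(\tfrac74-\tfrac34\big)\lambda|y|^4\Big)v=h(s,\lambda)^*v .$$

Pairing with $u_N$ shows that $u\otimes\Omega=(h(s,\lambda)-\omega)^{-1}\Pi f$. The limit does not depend on the subsequence. So $u_N$ converges strongly for every weakly convergent $f_N$. As the limiting resolvent is compact, this is norm convergence of the resolvents.

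*Observables.* By (B1), the normalised right and left eigenvectors satisfy $\|\psi\|_{Z+1}=O(1)$ and $\|\zeta\psi\|^2=O(1/\epsilon)$. Their overlap stays away from zero, because the rank one Riesz projections converge. By (A7),

$$E_N'=\tfrac12\langle|\zeta|^2\rangle+O(1)=O(1/\epsilon),$$

and (4.3) holds for $g_N$ and its Fourier coefficient $\mathcal S_{\pm1}$.

Furthermore $M=\frac12|\zeta|^2+\mathcal O(Z+1)$ and $\mathcal N_f=\mathcal O(Z+1)$. At zero momentum, $a_1^*a_1-a_{-1}^*a_{-1}=\mathcal O(T_f)$. These give (4.3) for $c_0$, $c_{\pm1}$ and $L\rho_N=\sum_nc_n\cos n\theta$. ∎

## Appendix C. The quartic oscillator

We prove Proposition 4. Analyticity in a sector is classical for the one dimensional oscillator [18]. We give a direct argument for what is needed in the plane.

### 1. The constant $\sigma$ is finite and positive

By scaling, $h(s)$ is equivalent to $|s|^{1/2}h(s/|s|,|s|^{-3/2})$. The compactness argument of Appendix B shows that $h(s,\lambda)\to h(s,0)$ in the norm resolvent sense as $\lambda\downarrow0$, locally uniformly off the negative axis. This gives the statement for large $|s|$.

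Every eigenvalue has real part at least $-\frac14\min(\operatorname{Re}s,0)^2$. An entire $\mu$ would thus be a polynomial, by the Borel–Carathéodory inequality. This contradicts $\mu\sim2\sqrt s$, so $\sigma<\infty$.

For $\sigma>0$ it remains to continue $\mu$ as a simple eigenvalue to all of $\operatorname{Re}s\ge0$. We use two known facts, for $a>0$.

- The squared ground state $\psi_0^2$ of $h(a)$ equals $e^{-\sqrt a|y|^2-W}$ with $W$ convex [19, Theorem 6.1].
- For such an even probability density, $\operatorname{Var}F\le\langle|\nabla F|^2\rangle/(4\sqrt a)$ for every even $F$ [20].

The two lowest radial eigenvalues of $h(a)$ therefore satisfy $\mu_1-\mu_0\ge4\sqrt a$. Integration by parts gives $2=2\sqrt a\langle|y|^2\rangle+\langle y\cdot\nabla W\rangle$. Since $W$ is radial, convex and not constant, $\langle|y|^2\rangle<a^{-1/2}$. Hence $\operatorname{Var}|y|^2<1/a$.

Write $s=ae^{2i\alpha}$ and $t=\tan\alpha\in[-1,1]$. Then

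$$(1-it)h(s)=h(a)+iB,\qquad B=t\big(2a|y|^2-h(a)\big).$$

Suppose that this operator has an eigenvector $u$ whose eigenvalue has real part $m=(\mu_0+\mu_1)/2$. Split $u=u_0+u_\perp$ along $\psi_0$. Pair the eigenvalue equation with $u_\perp-u_0$ and take real parts. This gives

$$2\sqrt a\,\|u\|^2\le\langle u,|h(a)-m|u\rangle\le2|\langle u_\perp,Bu_0\rangle|\le2a\sqrt{\operatorname{Var}|y|^2}\,\|u\|^2<2\sqrt a\,\|u\|^2,$$

which is impossible.

As $\pm B\le h(a)$, the eigenvalues with real part below $m$ stay in a bounded set. Their total multiplicity is therefore independent of $t$, and equals one. This eigenvalue is the required continuation, and it joins the simple eigenvalue $\mu(0)$ at $s=0$. By compactness of the remaining part of the imaginary axis, $\sigma>0$.

### 2. Simplicity

By the identity theorem, $\mu(s)$ is an eigenvalue throughout $\operatorname{Re}s>-\sigma$. Radial eigenspaces are one dimensional, so locally there is a nonzero holomorphic eigenfunction $\psi$. In the variable $u=|y|^2$ it satisfies

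$$-4(u\psi')'+(su+u^2-\mu)\psi=0$$

and decays faster than any exponential. Put $m_k=\int_0^\infty u^k\psi^2\,du$, without complex conjugation.

If $\mu(s)$ were not simple, $\psi$ would lie in the range of $h(s)-\mu$, and so $m_0=0$. Differentiating the eigenvalue equation in $s$ gives $m_1=\mu'm_0=0$.

With $q=(su+u^2-\mu)/4$, the function $F=\psi^2$ obeys $(u(uF')')'=2(uqF)'+2uqF'$. Multiplying by $u^k$ and integrating gives

$$(2k+3)m_{k+2}+(2k+2)s\,m_{k+1}-(2k+1)\mu\,m_k=2k^3m_{k-1},\qquad k\geq0,$$

with right hand side zero at $k=0$. All moments would vanish. Then so would the Laplace transform of $\psi^2$, which is entire. This is impossible, and (a) is proved.

### 3. Branching

Over the half plane $\operatorname{Re}s>-\sigma'$, the pairs $(s,E)$ with $E$ an eigenvalue of $h(s)$ form a closed analytic curve [14]. Let $\mathcal C$ be its irreducible component through $(0,\mu(0))$. The points of $\mathcal C$ at which $E$ is not simple are discrete, so their complement $\mathcal C^\circ$ is connected.

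Suppose that (b) fails, so that $dE/ds$ on $\mathcal C^\circ$ depends only on $s$. Two branches over the same point would then differ by a constant $\delta\ne0$. By irreducibility, $\mathcal C$ would be invariant under $E\mapsto E+\delta$. The spectrum would contain $E+\delta\mathbb Z$, which is impossible for a sectorial operator.

So $\mathcal C^\circ$ projects injectively. By the local Puiseux expansions, $\mathcal C$ is then the graph of a holomorphic function $\mu$ on an open subset of the half plane. Since $\mathcal C$ is closed, $|\mu|\to\infty$ at any boundary point of this subset inside the half plane.

The function $1/(\mu+1+\sigma'^2/4)$, extended by zero, is therefore continuous on the half plane. By Radó's theorem, a continuous function that is holomorphic off its zero set is holomorphic. Its real part is nonnegative and not identically zero, so it has no zeros. Thus $\mu$ is holomorphic in all of $\operatorname{Re}s>-\sigma'$, contrary to (4.1). ∎
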